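\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Sharp threshold for implosion of a weakly damped attractive Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical atom number $N_c$ of a trapped attractive condensate is defined by the disappearance of its metastable state. For the three-dimensional Gross-Pitaevskii equation with arbitrarily weak number-conserving damping, we prove that $N_c$ is also the exact threshold for implosion from generic initial states. In every harmonic trap and for every $N>N_c$, the states that implode form an open dense set, with no restriction on their energy or shape. For every $N<N_c$, an open set of states survives forever. For axially symmetric states, as in a cigar-shaped trap, the implosion takes a finite time.
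\end{abstract}

\section{Introduction}

Experiments with $^7$Li showed that a Bose-Einstein condensate (BEC) with negative scattering length $a_s$ holds only a limited number of atoms \cite{Bradley}. In $^{85}$Rb this limit was crossed in a controlled way, and the cloud was seen to implode \cite{JILA}. The Gross-Pitaevskii equation (GPE) explains the limit by a local minimum of the energy that disappears at a critical number $N_c$. Numerical work gives $N_c|a_s|\simeq0.575\,a_{\rm ho}$ in a spherical trap \cite{Ruprecht} and $N_c|a_s|\simeq0.676\,a_\perp$ in a very long cigar \cite{Gammal}. Here $a_{\rm ho}$ and $a_\perp$ are the mean and transverse oscillator lengths.

Sabari, Choudhuri, Porsezian and Dey \cite{Sabari} estimated $N_c$ for a cigar from a one-dimensional Gaussian ansatz. From simulations at four atom numbers they concluded that the condensate implodes beyond $N_c$. Their estimate marks the point where the minimum of an effective potential passes through zero, and the one-dimensional cubic equation behind it has no collapse. Rigorous results in three dimensions include virial criteria, which force collapse for restricted initial data \cite{virial}, the existence of stable states at small $N$ \cite{BBJV}, and collapse near sufficiently concentrated stationary states \cite{Ohta}. None of these identifies $N_c$ as a dynamical threshold. Nor should every state with $N>N_c$ be expected to implode, since vortices \cite{DS} and soliton trains \cite{Cornish} can hold more atoms.

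Contact with a thermal cloud is commonly modelled by Pitaevskii's damping \cite{damping}. For its number-conserving form, Antonelli and Shakarov proved well-posedness and weak convergence of global solutions to stationary states \cite{AS}. For the related heat flow without a trap, Antonelli, Cannarsa and Shakarov showed that solutions of negative energy are unbounded, and they left blow-up in finite time open \cite{ACS}.

Here we show that any positive damping makes the conclusion of Ref.~\cite{Sabari} exact, for generic initial states and at the true value of $N_c$. No trial function or dimensional reduction is used. Section~\ref{s2} introduces the model and states the theorem. Section~\ref{s3} shows that an energy barrier exists for every $N<N_c$. Section~\ref{s4} treats the dynamics, and Sec.~\ref{s5} gives the consequences and limits of the result.

\section{Nonlinear mean-field model}\label{s2}

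Let the trap frequencies be $\nu_j\omega>0$, $j=1,2,3$. We measure lengths in $a_{\rm ho}=\sqrt{\hbar/m\omega}$ and time in $2/\omega$, and absorb the coupling into the wave function, so that
\[
M=\int|\psi|^2dx=8\pi N|a_s|/a_{\rm ho}.
\]
Put $V=\sum_j\nu_j^2x_j^2$ and $H=-\Delta+V$. The lowest eigenvalue of $H$ is $\mu_0=\sum_j\nu_j$. With $\rho=|\psi|^2$, define
\[
T=\int|\nabla\psi|^2,\quad W=\int V\rho,\quad P=\int\rho^2,\quad Q=T+W,\quad E=Q-\tfrac12P .
\]
The energy space $\Sigma$ has norm $Q^{1/2}$. We write $\langle f,g\rangle=\operatorname{Re}\int\bar fg$, and $\|\cdot\|$ is the $L^2$ norm. The damped GPE is
\begin{equation}\label{gpe}
\partial_t\psi=-(\gamma+i)\,G,\qquad G=(H-\rho-\mu)\psi,\qquad \mu=\frac{Q-P}{M}.
\end{equation}
For $\gamma=0$ this is the usual GPE, up to a global phase. Since $\int\bar\psi G=0$,
\begin{equation}\label{diss}
\dot M=0,\qquad \dot E=-2\gamma\|G\|^2 .
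\end{equation}

For $\gamma>0$, the operator $-(\gamma+i)H$ generates an analytic semigroup, and the nonlinearity is smooth from $\Sigma\setminus\{0\}$ to $L^2$. Standard theory \cite[Ch.~3]{Henry} therefore gives a unique solution $\psi(t)=S_t\psi(0)$ on a maximal interval $[0,t_+)$. It lies in $D(H)$ for $t>0$ and depends smoothly on $\psi(0)$. If $t_+<\infty$, then $Q\to\infty$. Bounded orbits are precompact in $\Sigma$.

We say that a solution \emph{implodes} if $P\to\infty$ as $t\uparrow t_+$. Its peak density, which is at least $P/M$, then diverges. \emph{Axial symmetry} means that $\nu_1=\nu_2$ and that $\psi$ depends only on $r=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$.

A state $u\neq0$ is stationary if $G(u)=0$. The second-order change of its energy at fixed $M$ is
\begin{equation}\label{hess}
q_u(h)=\langle h,(H-|u|^2-\mu)h\rangle-2\int(\operatorname{Re}\bar uh)^2,\qquad \langle u,h\rangle=0 .
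\end{equation}
We call $u$ \emph{stable} if $q_u\ge0$, and a \emph{saddle} otherwise. The critical number is defined, as usual, by
\[
M_c=\sup\{M(u):u\text{ stable}\},\qquad N_c=\frac{M_c\,a_{\rm ho}}{8\pi|a_s|}.
\]
It does not depend on $\gamma$.

\begin{theorem}
In every harmonic trap $0<N_c<\infty$, and the following statements hold for every $\gamma>0$.
\begin{itemize}
\item[(a)] Every solution either converges in $\Sigma$ to a stationary state, or reaches negative energy and implodes. In the second case, either $t_+<\infty$ or $P$ grows at least exponentially. Under axial symmetry, an imploding solution has $t_+<\infty$.
\item[(b)] For each $N>N_c$, the imploding initial states are open and dense among the states in $\Sigma$ with $N$ atoms. The set of non-imploding states with $N>N_c$ has probability zero for every Gaussian measure with full support in $\Sigma$. If $\nu_1=\nu_2$, both statements also hold within the axially symmetric states.
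\item[(c)] For each $N<N_c$ there is a positive stationary state $u$ with $N$ atoms such that solutions with $N$ atoms starting near $u$ stay near the circle $\{e^{i\alpha}u\}$ for all time.
\end{itemize}
\end{theorem}

\section{Variational characterization of the critical number $N_c$}\label{s3}

Let $u$ be stable, and consider the positive ground state of $H-|u|^2$. If its eigenvalue were below $\mu$, it would be orthogonal to $u$ and would make \eqref{hess} negative. Hence $u$ is a multiple of this ground state, and after a change of phase
\begin{equation}\label{stat}
Hu-u^3=\mu u,\qquad u>0 .
\end{equation}
For any solution of \eqref{stat}, set
\[
L_0=H-\mu-u^2,\qquad L=H-\mu-3u^2,
\]
and let $\kappa_1<\kappa_2\le\dots$ be the eigenvalues of $L$. For real $h$ we have $q_u(h)=\langle h,Lh\rangle$, so a stable state has $\kappa_2\ge0$.

Solutions of \eqref{stat} are Schwartz functions. Pairing the equation with the ground state of $H$ gives $\mu<\mu_0$. Scaling in amplitude and in length gives
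\begin{gather}
Lu=-2u^3,\qquad L(u+x\cdot\nabla u)=2(\mu-2V)u,\label{scal}\\
T-W=\tfrac34P,\qquad \mu M=2W-\tfrac14P .\label{poh}
\end{gather}
In particular $\kappa_1<0$.

To continue a stable state to smaller $N$ we need $L$ to be invertible. In radial problems one combines \eqref{scal} with oscillation theory \cite{Kwong}. In an anisotropic trap we use correlation inequalities instead.

A positive function is called MTP$_2$ if $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. For smooth $f$ this means $\partial_j\partial_k\log f\ge0$ for $j\ne k$. By ``increasing'' we mean nondecreasing in each coordinate. We use three known facts \cite{KR}.
\begin{itemize}
\item[(i)] Products and marginals of MTP$_2$ functions are MTP$_2$.
\item[(ii)] For an MTP$_2$ density, the conditional expectation of an increasing function, given some of the coordinates, is increasing.
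\item[(iii)] For an MTP$_2$ density, two increasing functions have nonnegative covariance (the FKG inequality).
\end{itemize}
These facts are applied to linear Schr\"odinger ground states in Ref.~\cite{Wang}.

\begin{lemma}\label{nondeg}
Every solution of \eqref{stat} has $\kappa_2\ne0$.
\end{lemma}

\begin{proof}
Subscripts $j,k$ on $u$ and $V$ denote derivatives. The potential is even and increasing in each $|x_j|$, and it tends to infinity. The moving-plane method \cite{LiNi} thus shows that $u$ is even in each $x_j$, with $u_j<0$ for $x_j>0$.

On that half-space, $L(-u_j)=V_ju>0$. Pairing with the positive Dirichlet ground state of the half-space gives
\begin{equation}\label{odd}
L>0\quad\text{on functions that vanish on a plane }x_j=0 .
\end{equation}
So $\ker L$ consists of functions even in every coordinate, and we may work in the octant $O=(0,\infty)^3$. For $j\ne k$,
\[
Lu_{jk}=6uu_ju_k-V_ju_k-V_ku_j\ge0\qquad(x_j,x_k>0),
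\]
and $u_{jk}$ vanishes on the boundary of this region. Testing with the negative part of $u_{jk}$ and using \eqref{odd} gives $u_{jk}\ge0$. Hence $\partial_j\partial_k(u^2)\ge0$, and $e^{su^2}$ is MTP$_2$ on $O$ for $s\ge0$.

Consider the following property of an operator $K$: if $f$ is MTP$_2$ and $g$ is increasing, then $Kf$ is MTP$_2$ and $K(fg)/Kf$ is increasing. Multiplication by $e^{su^2}$ has it. So does $e^{-tH}$, by (i) and (ii), because its kernel on even functions has the MTP$_2$ form $\prod_ja_j(x_j)a_j(y_j)\cosh(b_jx_jy_j)$. The property passes to compositions and, by the Trotter formula, to $e^{-tL_0}$ and $e^{-tL}$.

Starting from a Gaussian $f$ and letting $t\to\infty$, we find that $u$ and the ground state $\phi>0$ of $L$ are MTP$_2$. Taking $f=u$ and $f=\phi$ then shows that
\begin{equation}\label{mono}
u^{-1}e^{-tL_0}(ug)\ \text{ and }\ \phi^{-1}e^{-tL}(\phi g)\ \text{ are increasing whenever $g$ is.}
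\end{equation}

Suppose that $\kappa_2=0$. Bounded increasing functions span a dense subspace of $L^2(O,\phi^2dx)$. Choose one, $g$, such that $\phi g$ has a nonzero projection $w$ on $\ker L$, and subtract a constant so that $\phi g\perp\phi$. Then $w=\lim_{t\to\infty}e^{-tL}(\phi g)$, so $w/\phi$ is increasing. Equations \eqref{scal} and \eqref{poh} give
\begin{equation}\label{orth}
\int u^3w=0,\qquad \int\Big(V-\frac WM\Big)uw=-\frac{P}{8M}\int uw .
\end{equation}
By (iii) for the density $u^3\phi$, under which $w/\phi$ has mean zero,
\begin{equation}\label{fkg}
\int_O u^3w\,\chi\ge0\quad\text{for every increasing $\chi$ with $u^3\chi\in L^2$.}
\end{equation}

The choice $\chi=u^{-2}$ gives $\int uw\ge0$. This inequality is strict. Indeed, for $\zeta\in C_c^\infty(O)$ and small $\epsilon$, both functions $u^{-2}\pm\epsilon\zeta$ are increasing. Equality would force $\int u^3w\zeta=0$ for all $\zeta$, and hence $w=0$.

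Next choose
\[
\chi=u^{-1}\int_0^\infty e^{-tL_0}\big[(V-W/M)u\big]\,dt .
\]
The integral converges in $L^2$, because $(V-W/M)u\perp u$ and $L_0$ has a spectral gap. By \eqref{mono}, $\chi$ is increasing. Since $L_0w=2u^2w$, inequality \eqref{fkg} gives
\[
\int(V-W/M)uw=\int wL_0(u\chi)=2\int u^3w\chi\ge0 .
\]
Together with $\int uw>0$, this contradicts \eqref{orth}.
\end{proof}

\begin{lemma}\label{branch}
Let $u$ solve \eqref{stat} with $\mu=\mu_1$ and $\kappa_2\ge0$. Then $u$ lies on an analytic curve of solutions $u_\mu$, $\mu_1\le\mu<\mu_0$, along which $\kappa_2>0$ and $dP/d\mu=-2M$. Moreover $M(u_\mu)\to0$ as $\mu\uparrow\mu_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{nondeg}, $L$ is invertible, and the implicit function theorem gives the curve locally. Positivity persists because $\mu$ remains the lowest eigenvalue of $H-u_\mu^2$. From $L\partial_\mu u=u$ and \eqref{scal} we get $dP/d\mu=-2M$, so $P$ stays bounded as $\mu$ increases.

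Splitting the mass integral at $|x|=R$ and bounding $W$ by \eqref{poh}, we obtain
\begin{equation}\label{mass}
M\le CR^{3/2}P^{1/2}+CR^{-2}(M+P)\qquad\text{for all }R>0 .
\end{equation}
Thus $M$ and $Q=\mu M+P$ are bounded. By \eqref{stat}, the curve is bounded in $D(H)$ and hence precompact in $\Sigma$.

Away from $\mu_0$ we have $P=Q-\mu M\ge cQ\ge c'P^{1/2}$. A limit point with $\mu<\mu_0$ is therefore nonzero. It is a positive solution with $\kappa_2\ge0$, and Lemma~\ref{nondeg} lets us continue through it. Finally, the only nonnegative solution with $\mu=\mu_0$ is zero, so $M\to0$.
\end{proof}

We now construct the energy barrier, by the slope argument of Ref.~\cite{GSS}. Take a curve as in Lemma~\ref{branch} and a number $0<M_*<M(u_{\mu_1})$. The analytic function $M(u_\mu)-M_*$ changes sign from positive to negative at an isolated zero $\mu_*$. Write $u_*=u_{\mu_*}$, and let $d(\mu)=P(u_\mu)/2$ be the value of $E-\mu M$ at $u_\mu$. Then $d'=-M(u_\mu)$.

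The functional $E-\mu M$ is critical at $u_\mu$. Its quadratic part in the direction $a+ib$ is $\langle a,La\rangle+\langle b,L_0b\rangle$. This form is coercive for $a\perp u_\mu^3$ and $b\perp u_\mu$, because $Lu_\mu=-2u_\mu^3$ and $\kappa_1<0<\kappa_2$. The first condition is the linearization of $P(\psi)=P(u_\mu)$, and the second fixes the phase.

Given $\psi$ near $u_*$ with mass $M_*$, choose $\mu$ so that $P(u_\mu)=P(\psi)$. Taylor's formula gives
\[
E(\psi)\ge d(\mu)+\mu M_*+c\,\min_\alpha\|\psi-e^{i\alpha}u_\mu\|_\Sigma^2 .
\]
The function $d(\mu)+\mu M_*$ has a strict local minimum at $\mu_*$, with value $E(u_*)$. For each small $\delta$, the infimum of $E$ over states of mass $M_*$ at distance $\delta$ from $\{e^{i\alpha}u_*\}$ therefore exceeds $E(u_*)$. Thus $u_*$ is stable, and by \eqref{diss} nearby solutions cannot cross this barrier. Every $M_*<M_c$ lies below the mass of some stable state, so part (c) follows.

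It remains to show that $0<M_c<\infty$. A suitably normalized minimizer of $Q/P^{1/2}$ solves \eqref{stat} with $\mu=0$ and $\kappa_2\ge0$. The construction above then yields stable states, so $M_c>0$.

For a stable state, the energy of $s^{3/2}u(sx)$ has second derivative $8W-\frac32P\ge0$ with respect to $\log s$ at $s=1$. With \eqref{poh}, this gives $P\le8\mu M\le8\mu_0M$. Taking $R$ large in \eqref{mass} now yields $M\le CM^{1/2}$, so $M_c<\infty$.

\section{Collapse dynamics}\label{s4}

The main estimate says that a highly compressed state of bounded energy must dissipate quickly. We prove it with a virial identity whose vector field is adapted to the places where the state concentrates. A related adaptive field, built from planar densities, was used by Yang for the undamped equation without a trap \cite{Yang}. Constants in this section may depend on $M$ and on the trap.

\begin{lemma}\label{key}
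Let $\psi\in D(H)$ and $Y=Q+P$. Then
\begin{equation}\label{k1}
Y\le40E+C\|G\|^2 .
\end{equation}
If $\psi$ and the trap are axially symmetric and $E<0$, then also
\begin{equation}\label{k2}
|E|^{11/10}\le C\|G\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $0<\eta<1$ define
\[
\ell=\eta^{-1}(M/Y)^{1/2},\qquad n=\eta^{-3/2}(MY)^{1/2},\qquad
\Omega=\{x:\|\psi\|^2_{L^3(B(x,\ell))}>\eta\}.
\]
Since $\int|\psi|^3\le(MP)^{1/2}$, a $2\ell$-separated subset of $\Omega$ has at most $n$ points.

Cover the complement of $\Omega$, with bounded overlap, by balls of radius $\ell$ centered in that complement. On each ball use $\int\rho^2\le\|\psi\|_3^2\|\psi\|_6^2$ and Sobolev's inequality. Summing gives
\begin{equation}\label{good}
\int_{\Omega^c}\rho^2\le C\eta\,(T+M\ell^{-2})\le 2C\eta Y .
\end{equation}

Let $X$ be a bounded vector field with symmetric Jacobian such that
\begin{equation}\label{X}
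0\le DX\le I,\quad X\cdot\nabla V\ge0,\quad|\nabla\dv X|\le3/\ell,\quad \dv X\ge\beta\ \text{on }\Omega,
\end{equation}
where $\beta$ is $2$ or $3$. Integration by parts gives
\begin{align*}
\langle G,\,2X\cdot\nabla\psi+\psi\dv X\rangle
={}&2\int\nabla\bar\psi\cdot DX\,\nabla\psi+\frac12\int\nabla\rho\cdot\nabla\dv X\\
&-\int\rho\,X\cdot\nabla V-\frac12\int\rho^2\dv X .
\end{align*}
The second term is at most $3(MT)^{1/2}/\ell\le3\eta Y$. Using \eqref{good} and the Cauchy-Schwarz inequality, we obtain, with an absolute constant $C_0$,
\begin{equation}\label{vir}
\tfrac\beta2P-2T-C_0\eta Y\le\|G\|\big(2\|X\|_\infty Y^{1/2}+3M^{1/2}\big).
\end{equation}

For $A\subset\mathbb R$, let $g_A(s)=\int_0^s(1-\dist(s',A)/\ell)_+\,ds'$, with $g_\emptyset=0$.

\emph{Proof of \eqref{k1}.} Let $A_j$ be the projection of $\Omega$ on the $j$th axis, and take $X_j=g_{A_j}(x_j)$. Then \eqref{X} holds with $\beta=3$. The set $\Omega$ is covered by at most $n$ balls of radius $2\ell$, so $|X_j|\le6n\ell=6\eta^{-5/2}M$. Also
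\[
\tfrac32P-2T\ge\tfrac32P-2Q=\tfrac12Q+\tfrac14P-\tfrac52E\ge\tfrac14Y-\tfrac52E .
\]
Fix $\eta$ with $C_0\eta\le1/8$. Since $\mu_0M\le Y$, inequality \eqref{vir} becomes $Y/8\le\frac52E+C\|G\|Y^{1/2}$. This implies \eqref{k1}.

\emph{Proof of \eqref{k2}.} Here $|E|\le Y/2$. Take $\eta=c|E|/Y$, with $c$ so small that $C_0\eta Y\le|E|$ and $n\ge1$. Put $r_0=\ell\sqrt n\ge\ell$.

The set $\Omega$ is rotation invariant, and a circle of radius at least $r_0$ contains at least $\sqrt n$ points that are $2\ell$-separated. In the $(r,z)$ half-plane, the part of $\Omega$ with $r\ge r_0$ is therefore covered by at most $\sqrt n$ discs of radius $2\ell$. Let $A_r$ and $A_z$ be its projections, and take
\[
X=g(r)\,e_r+f(z)\,e_z,\qquad g=g_{[0,r_0]\cup A_r},\quad f=g_{A_z}.
\]
The eigenvalues of $DX$ are $g'$, $g/r$ and $f'$, all in $[0,1]$. The first two equal $1$ for $r\le r_0$. The first and third equal $1$ on the rest of $\Omega$. Also $|(g/r)'|\le1/r_0$. Hence \eqref{X} holds with $\beta=2$, and
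\[
\|X\|_\infty\le Cr_0\le C\eta^{-7/4}Y^{-1/4}.
\]
Since $P-2T\ge2|E|$, inequality \eqref{vir} gives $|E|\le C\|G\|\eta^{-7/4}Y^{1/4}$, that is, $|E|^{11/4}\le C\|G\|Y^2$. By \eqref{k1}, $Y\le C\|G\|^2$. Thus $|E|^{11/4}\le C\|G\|^5$, which is \eqref{k2}.
\end{proof}

\begin{proof}[Proof of part (a)]
Suppose first that $E(t_0)<0$. By \eqref{diss} and \eqref{k1}, $d|E|/dt\ge c\gamma|E|$ for $t>t_0$. Since $P=2(Q-E)$, we have $P\to\infty$ if $t_+<\infty$, and $P$ grows at least exponentially if $t_+=\infty$. Under axial symmetry, \eqref{k2} gives $d|E|/dt\ge c\gamma|E|^{11/10}$, so
\[
t_+-t_0\le C\gamma^{-1}|E(t_0)|^{-1/10}.
\]

Suppose instead that $E\ge0$ throughout, so that $\int\|G\|^2dt\le E(0)/2\gamma$. Constants may now depend on $E(0)$ and $\gamma$. Sobolev's inequality gives
\[
\dot Q=\dot E+\tfrac12\dot P\le2\|\rho\psi\|\,\|\partial_t\psi\|\le CQ^{3/2}\|G\| .
\]
By \eqref{k1}, $Q\le C(1+\|G\|^2)$. Hence
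\[
\frac{d}{dt}\log Q\le C(1+\|G\|^2),
\]
and $t_+=\infty$. Every unit time interval contains a time at which $\|G\|^2\le E(0)/2\gamma$, and thus $Q\le C$. It follows that $Q$ is bounded for all time and the orbit is precompact. Along some sequence $t_n\to\infty$ we have $G\to0$, and $\psi(t_n)$ tends to a stationary state $u$.

We now use the \L ojasiewicz-Simon inequality \cite{LS}. It states that if an analytic function $F$ on a Hilbert space has a Fredholm Hessian at a critical point $u$, then $|F-F(u)|^{1-\vartheta}\le C\|dF\|$ near $u$, for some $\vartheta\in(0,\frac12]$. It applies to $E$ in an analytic chart of the sphere of mass $M$, since \eqref{hess} is a compact perturbation of $Q$. It gives $|E-E(u)|^{1-\vartheta}\le C\|G\|$.

If $E=E(u)$ at a finite time, the solution is stationary from then on. Otherwise, while $\psi$ is near $u$,
\[
-\frac{d}{dt}\big(E-E(u)\big)^{\vartheta}\ge c\,\|\partial_t\psi\| .
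\]
The $L^2$ and $\Sigma$ topologies agree on the compact closure of the orbit. For large $n$, the solution therefore stays near $u$ after $t_n$, has finite $L^2$ length, and converges to $u$.
\end{proof}

A solution thus implodes exactly when its energy is negative at some time. By continuous dependence, \emph{the imploding initial states form an open set}.

For $N>N_c$ every stationary state is a saddle, so it remains to show that saddles attract few solutions. We follow the usual scheme for gradient-like systems \cite{Henry}. Its first step is backward uniqueness, which we prove by the quotient method of Ref.~\cite{BT}.

\begin{lemma}\label{dense}
For $0<\tau<t_+$, the derivative $DS_\tau(\psi(0))$ has dense range in $\Sigma$.
\end{lemma}

\begin{proof}
The linearized equation is $\partial_th=-(\gamma+i)(Hh-Bh)$, where
\[
Bh=2\rho h+\psi^2\bar h+\mu h+\frac2M\langle G-\rho\psi,h\rangle\psi .
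\]
In reversed time, its adjoint has the form $\xi'=-(\gamma-i)H\xi+F$ with $\|F\|\le b\|\xi\|_\Sigma$. Here $b=C(1+\|G\|)$ belongs to $L^2(0,\tau)$ by \eqref{diss}. The quotient $\Lambda=\|\xi\|_\Sigma^2/\|\xi\|^2$ satisfies
\[
\tfrac12\|\xi\|^2\Lambda'=-\gamma\|(H-\Lambda)\xi\|^2+\langle(H-\Lambda)\xi,F\rangle\le\frac{\|F\|^2}{4\gamma}.
\]
So $\Lambda'\le b^2\Lambda/2\gamma$, and $\Lambda$ stays bounded. Since $(\log\|\xi\|)'\ge-\gamma\Lambda-b\Lambda^{1/2}$, a nonzero adjoint solution cannot vanish at $t=0$. No nonzero vector is therefore orthogonal to the range, which is thus dense in $L^2$ at every time.

The linearized evolution from $\tau-\delta$ to $\tau$ is bounded from $L^2$ to $\Sigma$, and it tends strongly to the identity on $\Sigma$ as $\delta\to0$. This gives density in $\Sigma$.
\end{proof}

\begin{proof}[Proof of part (b)]
\emph{Step 1: damping destabilizes every saddle.} This is the Kelvin-Tait-Chetaev mechanism of classical mechanics. Let $u$ be a saddle, and let $\mathcal H$ be the self-adjoint operator of $q_u$ on the tangent space $\{\langle u,h\rangle=0\}$. On that space the linearized equation is $\partial_th=-(\gamma+i)\mathcal Hh$. If $-\sigma$ is the negative eigenvalue of $\mathcal H$ closest to zero, then
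\[
\frac{d}{dt}q_u(h)=-2\gamma\|\mathcal Hh\|^2\le2\gamma\sigma\,q_u(h).
\]
A solution with $q_u(h)<0$ therefore grows exponentially. So the compact operator $A=DS_1(u)$ has spectrum outside the closed unit disc.

\emph{Step 2: an expanding cone.} Split $\Sigma=\Sigma_+\oplus\Sigma_-$, where $\Sigma_+\neq0$ belongs to that part of the spectrum. Mass conservation gives $\langle u,Ah\rangle=\langle u,h\rangle$, so $\Sigma_+$ lies in the tangent space. For small $\epsilon>0$ there is an equivalent norm $|h|=\max(|h_+|,|h_-|)$ with
\[
|Ah_+|\ge(1+4\epsilon)|h_+|,\qquad|Ah_-|\le(1+\epsilon)|h_-| .
\]
Let $\mathcal C=\{|h_+|>|h_-|\}$. Choose a closed ball $U_u$ around $u$ so small that $S_1-A$ is $\epsilon$-Lipschitz on it and $\mathcal C$ meets the tangent space at each of its points.

If two points of $U_u$ differ by a vector in $\mathcal C$, so do their images under $S_1$, and the difference grows by a factor of at least $1+3\epsilon$. Hence two orbits that remain in $U_u$ at all later integer times cannot differ by a vector in $\mathcal C$.

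\emph{Step 3: the exceptional set.} Let $Z_{u,k}$ consist of the non-imploding initial states whose solutions lie in $U_u$ at all integer times $\ge k\ge1$. This set is closed in $\Sigma\setminus\{0\}$. Since $\Sigma$ is separable, the interiors of countably many $U_u$ cover all saddles. By part (a), countably many sets $Z_{u,k}$ cover all non-imploding states with $N>N_c$.

Fix $\psi_0\in Z=Z_{u,k}$. By Lemma~\ref{dense}, the directions $h$ with $DS_k(\psi_0)h\in\mathcal C$ form a nonempty open set. Take two distinct points close to $\psi_0$ whose difference is nearly parallel to such an $h$. Since $S_k$ is $C^1$, their images differ by a vector in $\mathcal C$. By Step 2 they cannot both belong to $Z$.

We can choose $h$ tangent to the sphere at $\psi_0$. Indeed, let $DS_k(\psi_0)h_n$ converge to a tangent vector in $\mathcal C$. Mass conservation gives $\langle\psi_0,h_n\rangle\to0$, so we may subtract a small multiple of $\psi_0$ from $h_n$. The great circle through $\psi_0$ in the direction $h$ then leaves $Z$ at once. Thus $Z$ has empty interior in every sphere of fixed $N$. Baire's theorem shows that the imploding states are dense for each $N>N_c$.

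Given a Gaussian measure with full support, choose $h$ in its Cameron-Martin space, which is dense. For a small neighborhood $U$ of $\psi_0$, the translates $(Z\cap U)+sh$, $s\in\mathbb R$, are pairwise disjoint. By quasi-invariance, either all of them are null or none is. There are uncountably many, so all are null. Countably many such neighborhoods cover $Z$, so $Z$ is null.

\emph{Step 4: axial symmetry.} Steps 1 to 3 apply within the axially symmetric states, provided each symmetric saddle $u$ has a symmetric negative direction. If $u$ is not the ground state of $H-|u|^2$, that ground state is such a direction. Otherwise we may take $u>0$. Then $L_0\ge0$, so there is a real negative direction. By \eqref{odd} and rotation invariance, $L$ is positive on every nonzero angular mode. The angular average of the negative direction is therefore still negative, and it is still tangent.
\end{proof}

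\section{Conclusion}\label{s5}

With any positive damping, the static critical number is the exact threshold for generic implosion in every three-dimensional harmonic trap. Below $N_c$, an energy barrier protects an open set of states. Above $N_c$, an arbitrarily small perturbation makes any state implode, including a vortex or a soliton train. The proofs are unchanged if $\gamma+i$ is replaced by $1$. They therefore also cover imaginary-time propagation, whose breakdown is used to compute $N_c$ \cite{Gammal}.

Two consequences hold for the undamped GPE. First, part (c) remains true, since it uses only that the energy does not increase. Second, for $N>N_c$ there is no energy barrier anywhere. Each connected component of $\{E<e\}$ at fixed $N$ is open, so it contains an imploding orbit of \eqref{gpe}, and hence states of negative energy. These collapse in finite time without damping \cite{virial}.

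We have not proved generic implosion at $\gamma=0$, and our time bounds diverge as $\gamma\to0$. Without axial symmetry, we have not excluded implosion that takes infinite time at an exponential or faster rate. The theorem gives no new numerical value of $N_c$, and it does not describe the explosion that follows the collapse.

\end{document}
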